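\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eTF}{\mathrm{e}_{\mathrm{TF}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Many fermions in the Nelson and Fr\"ohlich models]
{Ground state energy of many fermions in the Nelson model and in the Fr\"ohlich model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$ fermions in the Nelson and Fr\"ohlich models without ultraviolet
cutoff we prove a lower bound linear in $N$ when the Coulomb repulsion is
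at least critical, the critical value included. Below this value we find
the $N^{7/3}$ asymptotics of the energy with its exact constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A system of $N$ fermions with $q$ spin states, coupled linearly to a
quantized scalar field, is described by the Hamiltonian
\begin{equation}\label{H}
\aligned
H_\Lambda={}&T+U\cV+\int_{\R^3}\omega(k)a_k^*a_k\,dk\\
&+g\sum_{i=1}^N\int_{|k|\le\Lambda}v(k)
\bigl(e^{ik\cdot x_i}a_k+e^{-ik\cdot x_i}a_k^*\bigr)dk+Nc_\Lambda
\endaligned
\end{equation}
in $\bigwedge^NL_2(\R^3;\mathbb{C}^q)\otimes\mathcal F$, where $\mathcal F$
is the bosonic Fock space over $L_2(\R^3)$. Here $g>0$, $U\ge0$, and
$$
T=-\sum_{i=1}^N\Delta_i,\qquad \cV=\sum_{i<j}\frac1{|x_i-x_j|},\qquad
v(k)=\frac{\omega(k)^{1/2}}{2\pi(k^2+m^2)^{1/2}}.
$$
In the polaron model of Fr\"ohlich \cite{Fr} we have $\omega=1$, $m=0$ and
$c_\Lambda=0$. In the Nelson model \cite{Nelson} we have $m\ge0$ and
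$$
\omega(k)=(k^2+m^2)^{1/2},\qquad
c_\Lambda=g^2\int_{|k|\le\Lambda}\frac{v(k)^2}{k^2+\omega(k)}\,dk.
$$
In both models $H_\Lambda$ converges as $\Lambda\to\infty$ in the norm
resolvent sense to a semibounded operator $H$, see \cite{GW1,GW2,MM}.
We are interested in the dependence on $N$ of
$$
E_N:=\inf\operatorname{spec}H=\lim_{\Lambda\to\infty}\inf\operatorname{spec}H_\Lambda.
$$

Two static particles at distance $r$ attract each other through the field
with the potential $-g^2e^{-mr}/r$. The critical repulsion is therefore
$U=g^2$, which is $U=2\alpha$ in the notation of \cite{FLST}.

For the Fr\"ohlich model Griesemer and M{\o}ller \cite{GM} showed that
$E_N$ is of order $-N^{7/3}$ if $U<g^2$. Frank, Lieb, Seiringer and Thomas
\cite{FLST} proved thermodynamic stability, that is, $E_N\ge-CN$, for
$U>g^2$. Their bound holds for any statistics, and its constant blows up as
$U\to g^2$. At $U=g^2$ fermions were shown in \cite{GM} to be stable in
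the Pekar--Tomasevich approximation, in which the field is classical. For
the quantized field the critical case was left undecided.

For the Nelson model lower bounds that are explicit in $N$ were obtained by
functional integration by Bley \cite{Bley} and by Matte and M{\o}ller
\cite{MM}. These bounds do not take the Pauli principle into account. The
order $-N^3$ found in \cite{MM} is the correct one for bosons with $U=0$.

The following theorem covers both models and all $U\ge0$. We set
$D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dxdy$,
$\mathrm K=\frac35(6\pi^2)^{2/3}$, and
\begin{equation}\label{TF}
\eTF=-\inf\Bigl\{\mathrm K\int\rho^{5/3}dx-D(\rho):\
\rho\ge0,\ \int\rho\,dx=1\Bigr\}\in(0,\infty).
\end{equation}

\begin{theorem}\label{Th:1}
Let $H$ be the Nelson or the Fr\"ohlich Hamiltonian of $N$ fermions.

{\rm(i)} If $U\ge g^2$, then every normalized $\Psi$ in the form domain of
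$H$, with particle density $\rho_\Psi$, satisfies
\begin{equation}\label{main1}
\langle\Psi,H\Psi\rangle\ge c\,q^{-2/3}\int_{\R^3}\rho_\Psi^{5/3}dx
-Cg^2\bigl(1+m+q^{2/3}g^2\bigr)N,
\end{equation}
where $c,C>0$ are absolute constants. In particular, $E_N/N$ is bounded
from below.

{\rm(ii)} If $0\le U<g^2$, then
\begin{equation}\label{main2}
\lim_{N\to\infty}N^{-7/3}E_N=-\eTF\,q^{2/3}(g^2-U)^2.
\end{equation}
\end{theorem}

The proof also gives the width of the transition between the two regimes.

\begin{corollary}\label{C:window}
Let $m=0$, let $g$ and $q$ be fixed, and let $U=U_N\ge0$ depend on $N$. Then
$E_N/N$ is bounded from below if and only if $(g^2-U_N)N^{2/3}$ is bounded
from above.
\end{corollary}

\begin{remark}
The best earlier lower bounds known to us are $-CN^2$ for the Fr\"ohlich
model at $U=g^2$ \cite{GM}, and $-CN^3$ for the Nelson model \cite{MM}.
For the Fr\"ohlich model the exponent in \eqref{main2} is that of
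\cite{GM}, and the main point of the theorem is part (i) with $U=g^2$.
\end{remark}

\begin{remark}
In the Fr\"ohlich model $E_N\le NE_1\le-c(g^2+g^4)N$, see \cite{GM,FLST}.
Hence for fixed $q$ the bound in (i) has the right order both in $N$ and in
$g$. It is false without the Pauli principle. Indeed, at $U=g^2$ the
Pekar--Tomasevich energy of bosons, which is an upper bound for their
energy, is of order $-N^{7/5}$ \cite{BFL}.
\end{remark}

There are two obstacles to using the Lieb--Thirring inequality here. At
$U=g^2$ there is no spare repulsion with which to control the high modes of
the field. In the Nelson model, moreover, the divergent constant $c_\Lambda$
is matched with the whole of $T$, so that no fraction of $T$ can be set
aside. We deal with both by a dressing transformation of Gross and Nelson
\cite{Gross,Nelson} whose length scale depends on the configuration: each
particle is dressed only up to half the distance to its nearest neighbour.
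Smearing the charges over such balls goes back to Onsager \cite{Ons} and
Dyson and Lenard \cite{DL}, and the integration by parts in
Lemma~\ref{L:id} is a form of the commutator method of Lieb and Yamazaki
\cite{LYam}.

\section{Electrostatic inequality for the quantized field}\label{sec2}

In this section the statistics plays no role, and $H_\Lambda$ is considered
in $L_2(\R^{3N};\mathbb C^{q^N}\otimes\mathcal F)$. Its form domain
$\mathcal Q$ is that of $T+\int\omega a_k^*a_kdk$. We write
$X=(x_1,\dots,x_N)$ and
$$
d_i=\min_{j\ne i}|x_i-x_j|\qquad(d_1=\infty\ \text{if}\ N=1).
$$
Here and in Section~\ref{sec3} the letter $C$ stands for absolute constants.

\begin{theorem}\label{Th:el}
Let $0<\varepsilon\le1$ and $\Lambda\ge Cg^2N/\varepsilon$. There is a
unitary operator $\cW$ with $\cW\mathcal Q=\mathcal Q$, commuting with
functions of $X$ and with permutations of the particles, such that
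\begin{equation}\label{el}
\aligned
\cW^*H_\Lambda\cW\ge{}&(1-\varepsilon)T+(U-g^2)\cV
-Cg^2\sum_{i=1}^N\frac1{d_i}\\
&-C\varepsilon^{-1}g^2(1+m+g^2)N.
\endaligned
\end{equation}
\end{theorem}

\subsection{The dressing transformation}

Let $\widehat\varphi(k)=\int\varphi(y)e^{-ik\cdot y}dy$. For a real
integrable function or a real compactly supported distribution $\varphi$ we
set
$$
J\varphi=g\,\omega^{1/2}w\,\widehat\varphi,\qquad
w(k)=\frac{\mathbf 1_{|k|\le\Lambda}}{2\pi(k^2+m^2)^{1/2}}\le\frac1{2\pi|k|}.
$$
The scalar product and the norm in $L_2(\R^3)$ are $(\cdot,\cdot)$ and
$\|\cdot\|$. All vectors $h$ occurring as arguments of
$a(h)=\int\overline{h(k)}a_kdk$ below satisfy $h(-k)=\overline{h(k)}$, so
that their scalar products are real. The interaction in \eqref{H} is
$a(G)+a^*(G)$, where $G=\sum_iJ\delta_{x_i}$.

We fix a real radial function $u$, smooth outside the origin and compactly
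supported in the open unit ball, such that
$$
u(y)=\frac1{4\pi|y|}\ \ \text{near}\ y=0,\qquad\int_{\R^3}u\,dy=0.
$$
Then $-\Delta u=\delta_0-\mu$, where $\mu$ is smooth, radial and supported
in the unit ball, and $\int\mu\,dy=1$. For a number
$0<R_0\le(1+m)^{-1}$, to be chosen later, let
$$
R_i=\min(d_i/2,R_0),\qquad B_i=\{y:|y-x_i|<R_i\}.
$$
The balls $B_i$ are disjoint. We put
$$
u_i(y)=\frac1{R_i}\,u\Bigl(\frac{y-x_i}{R_i}\Bigr),\qquad
\mu_i(y)=\frac1{R_i^3}\,\mu\Bigl(\frac{y-x_i}{R_i}\Bigr),
$$
and denote by $\dot u_i$, $\dot\mu_i$ the partial derivatives with respect
to $R_i$. The symbols $\nabla$, $\Delta$, $\div$ without an index refer to
$y$, while $\nabla_i$ is the full gradient in $x_i$. Next, let
$$
G_0=\sum_iJ\mu_i,\qquad G_1=G-G_0=-\sum_iJ\Delta u_i,
$$
$$
F=-\sum_iJu_i,\qquad Z=F+\omega^{-1}G_0,\qquad
\cW=\exp\bigl(a^*(F)-a(F)\bigr).
$$

On the ball $|k|\le\Lambda$ the functions
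$\widehat u_i=R_i^2\widehat u(R_ik)e^{-ik\cdot x_i}$ and
$\widehat\mu_i=\widehat\mu(R_ik)e^{-ik\cdot x_i}$ are bounded and Lipschitz
in $X$, uniformly in $k$, even at collisions. Since $w\in L_2$, the vectors
$F$, $\omega^{\pm1/2}F$ and $\omega^{1/2}Z$ are bounded Lipschitz functions
of $X$ with values in $L_2$. It follows that $\cW\mathcal Q=\mathcal Q$.
As $F$ is symmetric in $x_1,\dots,x_N$, the operator $\cW$ commutes with
permutations.

For almost every $X$ each particle has a unique nearest neighbour. Let
$I_i$ consist of $i$ and of those $j$ for which $x_i$ is the nearest
neighbour of $x_j$. Two such points $x_j$ are seen from $x_i$ at an angle of
at least $\pi/3$. Therefore
\begin{equation}\label{neigh}
\#I_i\le C,\qquad R_j\ge R_i\ \ \text{for}\ j\in I_i,\qquad
\#\{i:j\in I_i\}\le2.
\end{equation}
Furthermore, $|\nabla_iR_j|\le1/2$, and $\nabla_iR_j=0$ for $j\notin I_i$.
Thus
\begin{equation}\label{h}
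h_i:=-\nabla_iF=h_i'+h_i'',\qquad h_i'=-J\nabla u_i,\qquad
h_i''=\sum_{j\in I_i}(\nabla_iR_j)J\dot u_j.
\end{equation}
These vectors have three components, and summation over the components is
understood in all products.

Finally, for $h$ with $h,\,\omega^{-1/2}h\in L_2$ we introduce the shifted
operators
$$
b(h)=a(h)+(\omega^{-1/2}h,\omega^{1/2}Z).
$$
They satisfy the same commutation relations as the $a(h)$, and
$b(h)-b^*(h)=a(h)-a^*(h)$. For $\psi\in\mathcal Q$ and fixed $X$ we write
$|\psi|$ for the norm of $\psi=\psi(X)$ in
$\mathbb C^{q^N}\otimes\mathcal F$, and set
$$
\beta(k)=\omega(k)^{1/2}\bigl(a_k+Z(k)\bigr)\psi,\qquad
\cE=\int_{\R^3}|\beta(k)|^2dk.
$$

\begin{lemma}\label{L:id}
For $\psi\in\mathcal Q$ the form of $H_\Lambda$ at $\cW\psi$ is equal to
\begin{equation}\label{id}
\int_{\R^{3N}}\Bigl(\sum_i|\nabla_i\psi|^2+\cE+\sum_iA_i
+(U\cV+Q)|\psi|^2\Bigr)dX,
\end{equation}
where, with the scalar products taken at fixed $X$,
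$$
\aligned
A_i={}&4\Re\langle\nabla_i\psi,b(h_i')\psi\rangle
+2\Re\langle\nabla_i\psi,(b(h_i'')-b^*(h_i''))\psi\rangle+2|b(h_i)\psi|^2\\
&-2\Re\langle b^*(h_i)\psi,b(h_i)\psi\rangle
-2\Re\langle\psi,b(\nabla_iR_i\cdot J\nabla\dot u_i)\psi\rangle,\\
Q={}&\|\omega^{-1/2}G_1\|^2-\|\omega^{-1/2}G\|^2\\
&+\sum_i\Bigl(c_\Lambda-\|h_i'\|^2+\|h_i''\|^2
+2(\omega^{-1/2}h_i',\omega^{-1/2}\nabla_iG_0)\Bigr).
\endaligned
$$
\end{lemma}

\begin{proof}
We have $a_k\cW=\cW(a_k+F(k))$ and $F+\omega^{-1}G=Z+\omega^{-1}G_1$.
Completing the square, we see that the field energy and the interaction
contribute at fixed $X$
\begin{equation}\label{field}
\aligned
&\int\bigl|\beta(k)+\omega^{-1/2}G_1(k)\psi\bigr|^2dk
-\|\omega^{-1/2}G\|^2|\psi|^2\\
&\quad=\cE+2\Re\langle\psi,b(G_1)\psi\rangle
+\bigl(\|\omega^{-1/2}G_1\|^2-\|\omega^{-1/2}G\|^2\bigr)|\psi|^2.
\endaligned
\end{equation}
Since $(F,h_i)$ is real, $a(h_i)-a^*(h_i)$ commutes with $\cW$, and
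$$
\nabla_i\cW\psi=\cW\bigl(\nabla_i+b(h_i)-b^*(h_i)\bigr)\psi.
$$
Using the identity
\begin{equation}\label{CCR}
|b^*(h)\psi|^2=|b(h)\psi|^2+\|h\|^2|\psi|^2
\end{equation}
we find that
\begin{equation}\label{kin}
\aligned
|\nabla_i\cW\psi|^2={}&|\nabla_i\psi|^2
+2\Re\langle\nabla_i\psi,(b(h_i)-b^*(h_i))\psi\rangle\\
&+2|b(h_i)\psi|^2-2\Re\langle b^*(h_i)\psi,b(h_i)\psi\rangle
+\|h_i\|^2|\psi|^2.
\endaligned
\end{equation}

The integral over $X$ of
$\nabla_i\cdot\langle\psi,(b(h_i')+b^*(h_i'))\psi\rangle$ vanishes. Hence,
under the integral sign, $-2\Re\langle\nabla_i\psi,b^*(h_i')\psi\rangle$
can be replaced by
$$
2\Re\langle\nabla_i\psi,b(h_i')\psi\rangle
+2\Re\langle\psi,b(\nabla_i\cdot h_i')\psi\rangle
+2(\omega^{-1/2}h_i',\omega^{1/2}\nabla_iZ)|\psi|^2.
$$
This is clear for smooth $\psi$ with compact support in $X$ and finitely
many bosons, and it extends to $\mathcal Q$ by continuity. Now
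$$
\nabla_i\cdot h_i'=J\Delta u_i-\nabla_iR_i\cdot J\nabla\dot u_i,\qquad
\nabla_iZ=-h_i+\omega^{-1}\nabla_iG_0.
$$
After summation over $i$ the terms with $J\Delta u_i$ cancel the term with
$b(G_1)$ in \eqref{field}. Since
$\|h_i\|^2-2(h_i',h_i)=\|h_i''\|^2-\|h_i'\|^2$, we arrive at \eqref{id}.
\end{proof}

\subsection{The scalar terms}

\begin{lemma}\label{L:scalar}
For almost every $X$
$$
Q\ge-g^2\cV-Cg^2\sum_i\frac1{R_i}
-\frac{Cg^2}\Lambda\sum_{i<j}\frac1{|x_i-x_j|^2}.
$$
\end{lemma}

\begin{proof}
Let $\theta_i(k)=1-\widehat\mu(R_ik)$, so that
$k^2\widehat u_i=\theta_ie^{-ik\cdot x_i}$. Let $w_0$ be the function $w$
with $m=0$. Then $w\le w_0$ and $(w_0^2-w^2)|k|^4\le m^2/(4\pi^2)$. The
supports of the $u_i$ are disjoint, and therefore
$$
m^2\Bigl\|\sum_iu_i\Bigr\|^2\le Cm^2\sum_iR_i\le C\sum_iR_i^{-1}.
$$
It follows that
$$
\|\omega^{-1/2}G_1\|^2-\|\omega^{-1/2}G\|^2
\ge g^2\sum_{i,j}P_{ij}-Cg^2\sum_iR_i^{-1},
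$$
where
$$
P_{ij}=\int_{|k|\le\Lambda}(\theta_i\theta_j-1)\,
\frac{e^{ik\cdot(x_i-x_j)}}{4\pi^2k^2}\,dk.
$$
By scaling, $|P_{ii}|\le C/R_i$. Let $i\ne j$ and $r=|x_i-x_j|$. The same
integral over the whole of $\R^3$ is equal to
$$
\frac12\iint\frac{\mu_i(y)\mu_j(z)}{|y-z|}\,dydz
-\frac12\int\frac{\mu_i(y)\,dy}{|y-x_j|}
-\frac12\int\frac{\mu_j(z)\,dz}{|x_i-z|}=-\frac1{2r}
$$
by Newton's theorem, because $B_i$ and $B_j$ are disjoint. The integral over
$|k|>\Lambda$ is
$$
\frac1{\pi r}\int_\Lambda^\infty
\frac{(\theta_i\theta_j-1)(t)}t\,\sin(rt)\,dt,\qquad t=|k|.
$$
The supremum and the total variation of $\theta_i\theta_j-1$ on
$(0,\infty)$ are bounded independently of $R_i$ and $R_j$. One integration
by parts therefore bounds this term by $C/(\Lambda r^2)$. Thus the first
line of $Q$ satisfies the required inequality.

We turn to the second line. From $w\le(2\pi|k|)^{-1}$ and scaling we get
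$$
\|\omega^{-1/2}h_i'\|\le CgR_i^{1/2},\qquad
\|\omega^{-1/2}J\nabla\mu_j\|+\|\omega^{-1/2}J\dot\mu_j\|\le CgR_j^{-3/2}.
$$
Since $\nabla_iG_0=-J\nabla\mu_i+\sum_{j\in I_i}(\nabla_iR_j)J\dot\mu_j$,
we obtain from \eqref{neigh} that
$$
|(\omega^{-1/2}h_i',\omega^{-1/2}\nabla_iG_0)|\le Cg^2/R_i.
$$
As $R_i\le1$, it remains to show that
\begin{equation}\label{counter}
\|h_i'\|^2-c_\Lambda\le Cg^2.
\end{equation}
In the Fr\"ohlich model $\|h_i'\|^2\le Cg^2R_i$, and there is nothing more
to prove. In the Nelson model
$$
\|h_i'\|^2-c_\Lambda=\frac{g^2}{4\pi^2}\int_{|k|\le\Lambda}
\frac1\omega\Bigl(\frac{\theta_i^2}{k^2}-\frac1{k^2+\omega}\Bigr)dk.
$$
For $|k|\le1/R_i$ we have $|\theta_i|\le CR_i|k|$, and the integrand is at
most $CR_i^2/|k|$. For $|k|>1/R_i$ it is at most
$C|\widehat\mu(R_ik)||k|^{-3}+|k|^{-4}$. Integrating these two bounds we
obtain \eqref{counter}.
\end{proof}

\subsection{The terms containing the field}

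We now show that each particle uses only the part of $\cE$ that is stored
in its own ball and in a bounded number of other balls.

\begin{lemma}\label{L:field}
For $0<\varepsilon\le1$ and almost every $X$
$$
\aligned
\sum_iA_i\ge{}&-\frac\varepsilon2\sum_i|\nabla_i\psi|^2
-\Bigl(\frac12+\frac{Cg^2R_0}\varepsilon\Bigr)\cE\\
&-Cg^2\sum_i\Bigl(\frac1{R_i}+\frac1\varepsilon\Bigr)|\psi|^2.
\endaligned
$$
\end{lemma}

\begin{proof}
We set
$$
\Phi(y)=\int ik\,w(k)\beta(k)e^{ik\cdot y}dk,\qquad
\cE_j=\int_{B_j}|\Phi(y)|^2dy.
$$
By Plancherel's theorem and the disjointness of the balls,
\begin{equation}\label{sumE}
\sum_j\cE_j\le(2\pi)^3\int k^2w^2|\beta|^2dk\le2\pi\cE.
\end{equation}
For a real vector field $f\in L_2$ supported in $B_j$ we have
$b(J\div f)\psi=-g\int f\cdot\Phi\,dy$, and hence
\begin{equation}\label{local}
|b(J\div f)\psi|\le g\|f\|\,\cE_j^{1/2}.
\end{equation}
Furthermore, $\omega\le|k|+R_0^{-1}$ in both models, so that
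$$
\|J\div f\|^2\le Cg^2\bigl(\|f\|\|\nabla f\|+R_0^{-1}\|f\|^2\bigr).
$$
Consequently, if $\|f\|^2\le Cr$ and $\|\nabla f\|^2\le C/r$ for some
$r\le R_j$, then
\begin{equation}\label{atom}
\|J\div f\|\le Cg,\qquad|b(J\div f)\psi|\le Cg(r\cE_j)^{1/2}.
\end{equation}

We decompose $h_i$ into terms of this type. The function
$u+y\cdot\nabla u$ is smooth and radial, and vanishes near the origin. Its
integral is $-2\int u\,dy=0$. It is therefore the divergence of a smooth
radial vector field with compact support in the unit ball. By scaling,
$\dot u_j=\div f_j$, where \eqref{atom} applies to $f_j$ with $r=R_j$.

Next, a dyadic partition of unity centred at $x_i$ gives
$u_i=\sum_{n\ge1}u_{i,n}$, where $u_{i,n}$ is supported in $B_i$ and
$$
\|u_{i,n}\|^2\le C2^{-n}R_i,\qquad\|\nabla u_{i,n}\|^2\le C2^n/R_i.
$$
Each partial derivative of $u_{i,n}$ is the divergence of $u_{i,n}$ times a
coordinate vector. We put $h_{i,0}=h_i''$ and $h_{i,n}=-J\nabla u_{i,n}$ for
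$n\ge1$. Then $h_i=\sum_{n\ge0}h_{i,n}$. Since $\Lambda<\infty$, this
series converges in $L_2$, and it also does so after multiplication by
$\omega^{-1/2}$. By \eqref{atom} and \eqref{neigh},
\begin{equation}\label{pieces}
\|h_{i,n}\|\le Cg,\qquad|b(h_{i,n})\psi|\le C2^{-n/2}Y_i,\qquad
Y_i^2:=g^2R_0\sum_{j\in I_i}\cE_j.
\end{equation}
In view of \eqref{CCR} this implies that
\begin{equation}\label{star}
|b^*(h_{i,n})\psi|\le C(Y_i+g|\psi|).
\end{equation}

By \eqref{pieces} and \eqref{star}, the first two terms of $A_i$ are
bounded in absolute value by
$$
C|\nabla_i\psi|(Y_i+g|\psi|)\le\frac\varepsilon2|\nabla_i\psi|^2
+\frac C\varepsilon\bigl(Y_i^2+g^2|\psi|^2\bigr).
$$
The third term is non-negative. In the fourth term we use that
$\langle b^*(h_{i,l})\psi,b(h_{i,n})\psi\rangle$ is symmetric in $l$ and
$n$, since annihilation operators commute. We may therefore always give the
smaller index to the creation operator:
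$$
\aligned
|\langle b^*(h_i)\psi,b(h_i)\psi\rangle|
&\le2\sum_{0\le l\le n}|b^*(h_{i,l})\psi|\,|b(h_{i,n})\psi|\\
&\le C\sum_{n\ge0}(n+1)2^{-n/2}\,Y_i(Y_i+g|\psi|)
\le C\bigl(Y_i^2+g^2|\psi|^2\bigr).
\endaligned
$$
For the last term we use \eqref{local} and $\|\dot u_i\|^2\le C/R_i$, which
give the bound
$$
CgR_i^{-1/2}\cE_i^{1/2}|\psi|\le\frac{\cE_i}{4\pi}+\frac{Cg^2}{R_i}|\psi|^2.
$$
We now sum over $i$. By \eqref{neigh} and \eqref{sumE} we have
$\sum_iY_i^2\le4\pi g^2R_0\cE$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:el}]
We choose
$$
R_0=\frac\varepsilon{C_0(1+m+g^2)},
$$
with an absolute constant $C_0\ge1$ so large that the coefficient of $\cE$
in Lemma~\ref{L:field} is at most one in absolute value. We substitute
Lemmas~\ref{L:scalar} and~\ref{L:field} into \eqref{id} and use that
$R_i^{-1}\le2d_i^{-1}+R_0^{-1}$ and $\varepsilon^{-1}\le R_0^{-1}$. By
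Hardy's inequality, $\sum_{i<j}|x_i-x_j|^{-2}\le4NT$. Hence the term
containing $\Lambda$ is bounded by $\varepsilon T/2$ for
$\Lambda\ge Cg^2N/\varepsilon$, and \eqref{el} follows.
\end{proof}

\section{Stability for $U\ge g^2$}\label{sec3}

From now on all operators act on antisymmetric functions. The
Lieb--Thirring inequality \cite{LT} states that for any number of fermions
with $q$ spin states and any $0\le W\in L_{5/2}(\R^3)$
\begin{equation}\label{LT}
\sum_i\bigl(-\Delta_i-W(x_i)\bigr)\ge-\mathrm Lq\int_{\R^3}W^{5/2}dx,
\end{equation}
where $\mathrm L$ is an absolute constant. The next bound is known, see
\cite{DL,LY88}. We derive it from \eqref{LT} for completeness.

\begin{lemma}\label{L:nn}
For every $\lambda>0$
$$
\lambda\sum_i\frac1{d_i}\le T+Cq^{2/3}\lambda^2N.
$$
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,N\}$ let $W_S(x)=\max_{j\notin S}|x-x_j|^{-1}$, the
maximum over the empty set being zero. We fix the particles outside $S$ and
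apply \eqref{LT} to the others, with $W=(2\lambda W_S-\tau)_+$ and $\tau>0$:
$$
\aligned
\sum_{i\in S}\bigl(-\Delta_i-2\lambda W_S(x_i)\bigr)
&\ge-\tau N-\mathrm LqN\int\Bigl(\frac{2\lambda}{|x|}-\tau\Bigr)_+^{5/2}dx\\
&=-N\bigl(\tau+Cq\lambda^3\tau^{-1/2}\bigr).
\endaligned
$$
We take $\tau=q^{2/3}\lambda^2$ and average over all $2^N$ sets $S$. One
half of them contain $i$, and one quarter contain $i$ but not its nearest
neighbour. The average of the left-hand side is therefore at most
$\frac12T-\frac\lambda2\sum_id_i^{-1}$.
\end{proof}

We apply Theorem~\ref{Th:el} with $\varepsilon/2$ in place of $\varepsilon$,
and Lemma~\ref{L:nn} with $\lambda=Cg^2/\varepsilon$. For all sufficiently
large $\Lambda$ this gives
\begin{equation}\label{ferm}
\cW^*H_\Lambda\cW\ge(1-\varepsilon)T+(U-g^2)\cV-C\varepsilon^{-1}MN,
\end{equation}
where $M:=g^2(1+m+q^{2/3}g^2)$.

\begin{proof}[Proof of Theorem~\ref{Th:1}\,{\rm(i)}]
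Let $0\le W\in L_{5/2}\cap L_\infty$. Since $\cW$ commutes with functions
of $X$, inequality \eqref{ferm} with $\varepsilon=1/2$ and \eqref{LT} show
that
$$
H_\Lambda-\sum_iW(x_i)\ge-Cq\int W^{5/2}dx-CMN.
$$
As $W$ is bounded, this lower bound passes to the resolvent limit, so that
$$
\langle\Psi,H\Psi\rangle\ge\int W\rho_\Psi\,dx-Cq\int W^{5/2}dx-CMN.
$$
We set $W=c\,q^{-2/3}\min(\rho_\Psi,n)^{2/3}$ with a small absolute
constant $c$. Letting $n\to\infty$ we obtain \eqref{main1}.
\end{proof}

\section{Asymptotics for $U<g^2$}\label{sec4}

Throughout this section $\delta:=g^2-U>0$. For the upper bound we use a
static field for the low modes and the usual dressing for the high ones.

\begin{lemma}\label{L:upper}
Let $\Psi\in H^1$ be a normalized Slater determinant with density $\rho$,
and let $\kappa\ge1$. Then, with an absolute constant $C$,
$$
E_N\le\langle\Psi,T\Psi\rangle-\delta D(\rho)
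+Cg^2\bigl(mN^2+N\log(1+\kappa)+\kappa^{-2}\|\rho\|^2\bigr).
$$
\end{lemma}

\begin{proof}
Let $0<\kappa'<\kappa<\Lambda$, and let $\Omega$ be the vacuum. We take the
trial state $\Psi(X)\exp(a^*(\widetilde F)-a(\widetilde F))\Omega$, where
$$
\widetilde F=-\mathbf 1_{\kappa'<|k|\le\kappa}\,\frac{J\rho}\omega
-\mathbf 1_{|k|>\kappa}\,\frac G{k^2+\omega}.
$$
Its energy is $Nc_\Lambda$ plus the expectation in $\Psi$ of
$$
T+U\cV+\sum_i\|\nabla_i\widetilde F\|^2
+\|\omega^{1/2}\widetilde F\|^2+2(\widetilde F,G).
$$
For a Slater determinant $\langle\Psi,\cV\Psi\rangle\le D(\rho)$.

The expectation of $G$ is $J\rho$. Hence, as $\kappa'\to0$, the modes with
$|k|\le\kappa$ contribute
$$
-g^2\int_{|k|\le\kappa}w^2|\widehat\rho|^2dk
\le-g^2D(\rho)+\frac12g^2mN^2+2\pi g^2\kappa^{-2}\|\rho\|^2,
$$
where we used that $e^{-mr}/r\ge1/r-m$.

The modes with $|k|>\kappa$ contribute
\begin{equation}\label{high}
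g^2\int_{|k|>\kappa}\frac{\omega w^2}{(k^2+\omega)^2}
\Bigl(Nk^2-(2k^2+\omega)
\Bigl\langle\Psi,\Bigl|\sum_je^{ik\cdot x_j}\Bigr|^2\Psi\Bigr\rangle\Bigr)dk.
\end{equation}
If $\varphi_1,\dots,\varphi_N$ are the orthonormal orbitals of $\Psi$, then
the expectation in \eqref{high} is equal to
$N+|\widehat\rho(k)|^2-\Xi(k)$, where
$$
\Xi(k)=\sum_{j,l}|(\varphi_j,e^{ik\cdot x}\varphi_l)|^2,\qquad
\int\Xi(k)\,dk\le(2\pi)^3\|\rho\|^2.
$$
Since $\omega(2k^2+\omega)\le(k^2+\omega)^2$, the quantity \eqref{high} is
at most
$$
-Ng^2\int_{\kappa<|k|\le\Lambda}\frac{v^2}{k^2+\omega}\,dk
+2\pi g^2\kappa^{-2}\|\rho\|^2.
$$
The sum of the first term and $Nc_\Lambda$ is negative in the Fr\"ohlich
model. In the Nelson model it is equal to
$Nc_\kappa\le\pi^{-1}g^2N\log(1+\kappa)$. All these bounds are uniform in
$\Lambda$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:1}\,{\rm(ii)} and of
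Corollary~\ref{C:window}]
We set $s=\delta N^{2/3}$, so that $\delta^2N^{7/3}=Ns^2$. Let
$$
\Gamma_N=\inf\operatorname{spec}(T-\cV)
$$
be the ground state energy of $N$ gravitating fermions. By \eqref{ferm} and
scaling, for $0<\varepsilon<1$
\begin{equation}\label{lower}
\frac{E_N}{Ns^2}\ge\frac{N^{-7/3}\Gamma_N}{1-\varepsilon}
-\frac{CM}{\varepsilon s^2}.
\end{equation}

For the opposite bound let $\sigma$ be a probability density that is a
finite linear combination of indicator functions of disjoint cubes. We take
the Slater determinants of Lemma~\ref{L:slater} in the Appendix and divide
all lengths by $\delta N^{1/3}$. The resulting determinants satisfy
$\|\rho\|^2\le C_\sigma Ns^3$ and, as $N\to\infty$,
$$
\langle\Psi,T\Psi\rangle-\delta D(\rho)
=Ns^2\Bigl(\mathrm Kq^{-2/3}\int\sigma^{5/3}dx-D(\sigma)+o(1)\Bigr).
$$
For $s\ge1$ we apply Lemma~\ref{L:upper} with $\kappa=s$ and find that
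\begin{equation}\label{upper}
\frac{E_N}{Ns^2}\le\mathrm Kq^{-2/3}\int\sigma^{5/3}dx-D(\sigma)+o(1)
+C_\sigma g^2\Bigl(\frac{mN}{s^2}+\frac1s\Bigr).
\end{equation}
The functional on the right is continuous in $L_1\cap L_{5/3}$. By scaling,
its infimum over all such $\sigma$ is $-q^{2/3}\eTF$.

It follows from \eqref{lower}, \eqref{upper} and Lemma~\ref{L:grav} that
\begin{equation}\label{limit}
\frac{E_N}{Ns^2}\to-q^{2/3}\eTF\qquad\text{if}\quad
s\to\infty\ \ \text{and}\ \ \frac{mN}{s^2}\to0.
\end{equation}
(Note that $s\to\infty$ forces $N\to\infty$, because $\delta\le g^2$.) For
fixed $\delta$ both conditions hold, which proves \eqref{main2}.

Now let $m=0$ and $U=U_N$. If $s\to\infty$ along a subsequence, then
$E_N/N\to-\infty$ along it by \eqref{limit}. Conversely, let
$(g^2-U_N)N^{2/3}$ be bounded from above. Each $\Gamma_N$ is finite, so
that $N^{-7/3}\Gamma_N$ is bounded from below by Lemma~\ref{L:grav}. A
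uniform lower bound for $E_N/N$ then follows from \eqref{lower} when
$U_N<g^2$, and from \eqref{main1} when $U_N\ge g^2$.
\end{proof}

\section{Appendix. Estimates for gravitating fermions}\label{sec5}

The two lemmas below express the known Thomas--Fermi limit for $\Gamma_N$,
see \cite{LL,LY87,FLS}. We include the proofs in the form in which we need
them. The lower bound combines the splitting of the particles due to
L\'evy-Leblond \cite{LL} with coherent states \cite{Lieb}.

\subsection*{Lower bound.}

\begin{lemma}\label{L:grav}
We have $\liminf_{N\to\infty}N^{-7/3}\Gamma_N\ge-q^{2/3}\eTF$.
\end{lemma}

\begin{proof}
By scaling, $N^{-7/3}\Gamma_N$ is the bottom of the spectrum of
$N^{-5/3}T-N^{-2}\cV$. For $\eta>0$ we write
$$
\frac1{|x|}=\frac{e^{-\eta|x|}}{|x|}+\phi(x).
$$
The function $\phi$ is Lipschitz and positive definite, and
$0\le\phi(x)\le\min(\eta,|x|^{-1})$. Let $0<\varepsilon<1$. We fix one
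particle, apply \eqref{LT} to the others, and sum over the choice of the
fixed particle. This gives
\begin{equation}\label{yuk}
\varepsilon N^{-5/3}T-N^{-2}\sum_{i<j}\frac{e^{-\eta|x_i-x_j|}}{|x_i-x_j|}
\ge-Cq\,\varepsilon^{-3/2}\eta^{-1/2}.
\end{equation}

Let $l=\lfloor N^{1/2}\rfloor$ and $n=N-l$. For a set $S$ of $l$ indices we
put $\nu=l^{-1}\sum_{j\in S}\delta_{x_j}$ and
$$
H_S=\frac1n\sum_{i\notin S}
\Bigl(-(1-\varepsilon)N^{-2/3}\Delta_i-(\phi*\nu)(x_i)\Bigr)
+\frac12\int\phi*\nu\,d\nu.
$$
Let $\overline\phi$ be the mean of $\phi(x_i-x_j)$ over all pairs $i<j$.
The average of $H_S$ over $S$ is
$$
\aligned
&(1-\varepsilon)N^{-5/3}T-\overline\phi
+\frac{(l-1)\overline\phi+\eta}{2l}\\
&\qquad\le(1-\varepsilon)N^{-5/3}T-N^{-2}\sum_{i<j}\phi(x_i-x_j)+\frac\eta{2l}.
\endaligned
$$
In view of \eqref{yuk} it is enough to show that, for fixed $\varepsilon$
and $\eta$,
\begin{equation}\label{HS}
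H_S\ge-(1-\varepsilon)^{-1}q^{2/3}\eTF-o(1)\qquad\text{as}\ N\to\infty.
\end{equation}
The lemma then follows by letting $\eta\to\infty$ and afterwards
$\varepsilon\to0$.

We fix the particles in $S$ and consider a normalized state of the other
$n$ fermions, with one-body density matrix $0\le\gamma\le1$ and density
$n\sigma$. Let $\chi$ be smooth, real and radial, supported in
$|x|\le N^{-1/6}$, with $\|\chi\|=1$ and $\|\nabla\chi\|^2\le CN^{1/3}$. Let
$\rho=\sigma*\chi^2$. The expectation of $\gamma$ in the coherent state
$\chi(x-y)e^{ip\cdot x}$, summed over the spin, is a function
$0\le f(y,p)\le q$ with
$$
\int f\,\frac{dp}{(2\pi)^3}=n\rho(y),\qquad
\iint p^2f\,\frac{dp\,dy}{(2\pi)^3}
=\operatorname{Tr}(-\Delta\gamma)+n\|\nabla\chi\|^2.
$$
For given $\rho(y)$ the integral of $p^2f$ in $p$ is smallest when $f$ is
$q$ times the indicator function of a ball centred at the origin. Hence
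$$
\operatorname{Tr}(-\Delta\gamma)\ge
\mathrm Kq^{-2/3}n^{5/3}\int\rho^{5/3}dy-CnN^{1/3}.
$$
Since $\phi$ is Lipschitz, replacing $\sigma$ by $\rho$ in
$\int(\phi*\nu)\sigma\,dx$ produces an error $O(N^{-1/6})$, uniformly in
$\nu$ and $\sigma$. Finally, by positive definiteness,
$$
-\int(\phi*\nu)\rho\,dx+\frac12\int\phi*\nu\,d\nu
\ge-\frac12\int(\phi*\rho)\rho\,dx\ge-D(\rho).
$$
The expectation of $H_S$ is therefore at least
$$
(1-\varepsilon)(n/N)^{2/3}\mathrm Kq^{-2/3}\int\rho^{5/3}dx-D(\rho)-o(1),
$$
and \eqref{HS} follows from \eqref{TF} by scaling.
\end{proof}

\subsection*{Trial states.}

\begin{lemma}\label{L:slater}
Let the probability density $\sigma$ be a finite linear combination of
indicator functions of disjoint cubes. There are Slater determinants
$\Psi_N\in H^1$ with densities $N\sigma_N$ such that $\sigma_N\le C_\sigma$
and
$$
N^{-5/3}\langle\Psi_N,T\Psi_N\rangle\to\mathrm Kq^{-2/3}\int\sigma^{5/3}dx,
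\qquad D(\sigma_N)\to D(\sigma).
$$
\end{lemma}

\begin{proof}
In each cube $\mathcal C$ we occupy the lowest
$N\int_{\mathcal C}\sigma\,dx+O(1)$ eigenfunctions of the Dirichlet
Laplacian with $q$ spin states, so that the total number is $N$. The limit
of the kinetic energy is given by Weyl's law for the cube. The
eigenfunctions are products of three sines, and their squares are bounded
by $8/|\mathcal C|$. Thus $\sigma_N\le C_\sigma$. The squares tend weakly to
$1/|\mathcal C|$ as the smallest of the three frequencies tends to infinity.
For any fixed bound, only $o(N)$ of the occupied eigenfunctions have a
frequency below it. Hence $\sigma_N\to\sigma$ weakly in $L_2$. Since the
Coulomb kernel defines a compact operator in $L_2$ of a bounded set, we
conclude that $D(\sigma_N)\to D(\sigma)$.
\end{proof}

\end{document}
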